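\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\allowdisplaybreaks

\begin{document}

\title[The best constant in Rosenthal's inequality]{The best constant in Rosenthal's inequality for centered random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $p>2$ let $R_p$ be the smallest constant such that
$$\E\Big|\sum X_i\Big|^p\leq R_p\max\Big\{\sum \E|X_i|^p,\ \Big(\sum \E X_i^2\Big)^{p/2}\Big\}$$
for all independent random variables $X_i$ with mean zero. Its value is known for $p\leq 3$, $p=4$ and $p\geq 5$. We find it for all the remaining exponents: $R_p=1+\E|Z|^p$ if $3<p<4$ and $R_p=\E|N-1|^p$ if $4<p<5$, where $Z$ is standard normal and $N$ is Poisson with mean one. Examples show how these values are approached.
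\end{abstract}

\maketitle

\section{Introduction and Statement of the Result}

Let $X_1,\dots,X_n$ be independent real random variables with mean zero and finite moments of order $p>2$, and put
\begin{equation}
S=\sum_{i=1}^nX_i,\qquad A=\sum_{i=1}^n\E|X_i|^p,\qquad B=\sum_{i=1}^n\E X_i^2 .
\end{equation}
Rosenthal's inequality \cite{rosenthal}
\begin{equation}\label{ros}
\E|S|^p\leq R_p\max\{A,B^{p/2}\}
\end{equation}
is a basic tool in probability, in statistics and in the geometry of $L^p$ spaces. Here $R_p$ denotes the best constant that depends on $p$ only. Throughout, $Z$ is a standard normal variable and $N$ is a Poisson variable with mean one.

The order of growth of $R_p^{1/p}$ as $p\to\infty$ was found in \cite{jsz}. If the $X_i$ are assumed to be symmetric, the best constant is known for every $p$ (\cite{utev}, \cite{fhjsz} and \cite{is1}).

Without symmetry, the case of even integers $p$ is treated in \cite{pu} and \cite{is2}.

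The closest work to ours is that of Pinelis \cite{pinelis}. He proves that, for given $A$ and $B$, the exact upper bound for $\E|S|^p$ is $A+B^{p/2}\E|Z|^p$ if $2<p\leq3$. If $p\geq5$ it is $c^p\E|N_\lambda-\lambda|^p$, where $N_\lambda$ is Poisson with mean $\lambda$, $c^p\lambda=A$ and $c^2\lambda=B$. This gives $R_p$ in those two ranges. As far as we know, $R_p$ has remained unknown for $3<p<4$ and for $4<p<5$.

We close both gaps.

\begin{theorem}\label{main}
{\rm (i)} If $3\leq p\leq4$, then
\begin{equation}\label{gauss}
\E|S|^p\leq A+B^{p/2}\,\E|Z|^p,
\end{equation}
and this bound is sharp for all $A,B>0$. In particular, $R_p=1+\E|Z|^p$.

{\rm (ii)} If $4<p<6$, then $R_p=\E|N-1|^p$.
\end{theorem}

Together with \cite{pinelis}, this determines the constant for every exponent:
$$R_p=1+\E|Z|^p\quad\mbox{for}\quad 2<p\leq4,\qquad R_p=\E|N-1|^p\quad\mbox{for}\quad p\geq4 .$$

Our starting point is the argument by which Lopes \cite{lopes} proved uniqueness of minimizers for a nonlocal energy: once the moments of low order are fixed, the kernel $|x|^p$ acts through a Fourier transform of constant sign. Related definiteness results are in \cite{mattner}, and the underlying formulas for moments were used in \cite{bahr} and \cite{haagerup}. For $2<p<4$ the sign favors symmetric laws, and (i) follows quickly. For $4<p<6$ the sign is reversed and the extremal law is not symmetric. There the Fourier argument disposes of the laws that are far from the Poisson law (lemma \ref{far}). The remaining laws are handled in theorem \ref{near}, which is the main step of the paper.

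The reduction to infinitely divisible laws is taken from \cite{pu} and \cite{utev}. The idea of varying the L\'evy measure and comparing the first variation with $|u|^{p-2}$ comes from \cite{utev} and \cite{pinelis}. For $p\geq5$ the fourth derivative of $|x|^p$ is convex. For $p<5$ it is not, and we use instead the pointwise inequality (\ref{trick}) and an estimate for the imaginary part of the characteristic function.

For $4<p<5$ we do not find the exact bound for prescribed $A\neq B^{p/2}$, and that question is left open.

Section 3 contains the examples that prove sharpness, a comparison with the symmetric case and a version of (\ref{gauss}) for random vectors.

\section{Proof of the main result}

We proceed through a series of lemmas. All the decimal numbers below come from values of elementary functions or from rapidly convergent series, and in inequalities they are rounded in the safe direction. We use the functions
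$$k(x)=(1+x)e^{-x},\qquad h(x)=\frac{6(x-\sin x)}{x^3},\qquad x\geq0 .$$
Both are positive, equal to one at the origin and decreasing. For $h$ the last property amounts to $x-3\sin x/(2+\cos x)\geq0$, and the derivative of that expression is $(1-\cos x)^2/(2+\cos x)^2$.

\begin{lemma}\label{fourier}
There are constants $c_p>0$ such that, for all real $x$,
\begin{align}
|x|^p&=c_p\int_0^\infty\Big(\cos tx-1+\frac{t^2x^2}{2}\Big)\frac{dt}{t^{p+1}},&&2<p<4,\label{f1}\\
|x|^p&=c_p\int_0^\infty\Big(1-\frac{t^2x^2}{2}+\frac{t^4x^4}{24}-\cos tx\Big)\frac{dt}{t^{p+1}},&&4<p<6.\label{f2}
\end{align}
If $\E Y=0$, $\E|Y|^3<\infty$ and $Q(t)=-\E\sin tY$, then for $w\geq0$
\begin{equation}\label{f3}
\E\Big[Y\log\sqrt{Y^2+w^2}\Big]=\int_0^\infty Q(t)k(wt)\frac{dt}{t^2}.
\end{equation}
\end{lemma}

\begin{proof}
The first two integrands are nonnegative and integrable, so (\ref{f1}) and (\ref{f2}) follow by scaling. For $w>0$ we multiply the identity
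$$\log\sqrt{1+y^2/w^2}=\int_0^\infty(1-\cos ty)e^{-wt}\frac{dt}{t}$$
by $y$ and integrate by parts. The result is
\begin{equation}\label{f4}
y\log\sqrt{1+y^2/w^2}=\int_0^\infty(ty-\sin ty)k(wt)\frac{dt}{t^2}.
\end{equation}
Taking expectations gives (\ref{f3}). Since $|Q(t)|\leq\min\{1,t^3\E|Y|^3\}$, we may let $w$ tend to zero.
\end{proof}

Define real functions $\alpha$ and $\beta$ by
\begin{equation}\label{ab}
\alpha(x)+i\beta(x)=\int_0^1(1-s)e^{isx}\,ds=\frac{1-\cos x}{x^2}+i\,\frac{x-\sin x}{x^2}.
\end{equation}
To a real random variable $\xi$ with $\E|\xi|^{p-2}<\infty$ we associate
$$a(t)=t^2\,\E\alpha(t\xi),\qquad b(t)=t^2\,\E\beta(t\xi),$$
and we denote by $Y_\xi$ an infinitely divisible variable with characteristic function $e^{-a-ib}$. It has mean zero, variance one and a finite moment of order $p$. If $p\geq4$, then $\E Y_\xi^4=3+\E\xi^2$. Replacing $\xi$ by $-\xi$ changes the sign of $Y_\xi$. The choice $\xi\equiv1$ gives $Y_\xi=N-1$, and the corresponding functions are
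$$a_0(t)=1-\cos t,\qquad b_0(t)=t-\sin t .$$

The next lemma is known (see \cite{utev} and \cite{pinelis}). We include its short proof.

\begin{lemma}\label{poisson}
If $p\geq3$ and $B\leq1$, there is a variable $\xi$ such that $\E|\xi|^{p-2}=A$ and $\E|S|^p\leq\E|Y_\xi|^p$.
\end{lemma}

\begin{proof}
Let $X$ and $W$ be independent, with finite moments of order $p$, and suppose $\E X=0$. The function $f(x)=\E|x+W|^p$ has a convex second derivative. By Jensen's inequality, $x\mapsto\E f(x+X)-f(x)$ is therefore convex. Let $m_j$ be the expectation of $f$ at a sum of $j$ independent copies of $X$. A second use of Jensen's inequality shows that $m_{j+1}-m_j$ is nondecreasing, and so $m_1\leq\E m_N$.

Hence $\E|S|^p$ does not decrease if we replace the $X_i$, one at a time, by independent compound Poisson variables with characteristic functions $\exp\E(e^{itX_i}-1-itX_i)$. Nor does it decrease if we add an independent centered normal variable with variance $1-B$. The resulting sum is $Y_\xi$, where $\xi$ has the law $\sum_ix^2P(X_i\in dx)+(1-B)\delta_0$.
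\end{proof}

Both parts of theorem \ref{main} involve the function
$$G(a,b)=a+e^{-a}\cos b,\qquad a\geq0,$$
which is nondecreasing in $a$.

\begin{lemma}\label{low}
If $2<p<4$, then $\E|Y_\xi|^p\leq\E|\xi|^{p-2}+\E|Z|^p$.
\end{lemma}

\begin{proof}
Dividing (\ref{f1}) by $x^2$ we get $\E|\xi|^{p-2}=c_p\int_0^\infty(t^2/2-a)t^{-p-1}dt$. Applying (\ref{f1}) also to $Y_\xi$ and to $Z$, we obtain
$$\E|\xi|^{p-2}+\E|Z|^p-\E|Y_\xi|^p=c_p\int_0^\infty\big(G(t^2/2,0)-G(a,b)\big)\frac{dt}{t^{p+1}} .$$
Since $a\leq t^2/2$, we have $G(a,b)\leq G(a,0)\leq G(t^2/2,0)$.
\end{proof}

\begin{remark}
Write $Y_\xi$ as a sum of two independent copies of a variable $Y'$. The difference $\nu$ between the laws of $Y'$ and $-Y'$ has zero mass and zero first moment. The integrated form of $G(a,b)\leq G(a,0)$ is the inequality $\iint|x-y|^p\,d\nu(x)\,d\nu(y)\geq0$, which for densities is \cite[theorem 2.4]{lopes}.
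\end{remark}

From here to the end of the proof of theorem \ref{near} we assume
\begin{equation}\label{standing}
4<p<6,\qquad r=p-2,\qquad \varepsilon=p-4,\qquad \E|\xi|^r\leq1 .
\end{equation}
In particular $\E\xi^2\leq1$. We write $\xi_+$ and $\xi_-$ for the positive and negative parts of $\xi$. If (\ref{f2}) is used in place of (\ref{f1}), the calculation in lemma \ref{low} gives
\begin{equation}\label{diff}
\E|N-1|^p-\E|Y_\xi|^p=1-\E|\xi|^r+c_p\int_0^\infty\big(G(a,b)-G(a_0,b_0)\big)\frac{dt}{t^{p+1}} .
\end{equation}

\begin{lemma}\label{point}
We have $a(t)\geq a_0(t)$ for $0\leq t\leq2\pi$. The function $\beta$ is concave and increasing on $[0,\pi]$. If $\E\xi_+$ and $\E\xi_-$ are at most $m$, where $m\leq1$, then
$$|b(t)|\leq t^2\beta(mt)\leq b_0(t)\leq\pi\qquad\mbox{for}\quad0\leq t\leq\pi .$$
\end{lemma}

\begin{proof}
For $0\leq w\leq4\pi^2$ the function
$$\alpha(\sqrt w)=\frac12\prod_{j\geq1}\Big(1-\frac{w}{4\pi^2j^2}\Big)^2$$
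is a product of nonnegative, nonincreasing, convex functions. Its extension by zero is thus a nonincreasing convex minorant of $\alpha(\sqrt w)$ on $[0,\infty)$. Jensen's inequality and $\E\xi^2\leq1$ give the first claim.

By (\ref{ab}), $\beta$ is concave on $[0,\pi]$ and $\beta'(\pi)=0$. For $x\geq\pi$ we have $x-\sin x\leq2x-\pi\leq x^2/\pi$, that is, $\beta(x)\leq\beta(\pi)$. So $\beta(\min\{x,\pi\})$ is a nondecreasing concave majorant of $\beta$ on $[0,\infty)$, and $0\leq\E\beta(t\xi_\pm)\leq\beta(mt)$. It remains to note that $b=t^2\E\beta(t\xi_+)-t^2\E\beta(t\xi_-)$.
\end{proof}

The function $Q_0=e^{-a_0}\sin b_0$ is odd, $2\pi$-periodic and nonnegative on $[0,\pi]$. Put
$$M_j=\int_0^\pi t^{j-2}Q_0(t)\,dt .$$

\begin{lemma}\label{numbers}
We have $M_0>0.170$, $M_2<0.358$, $M_3<0.661$, $M_4<1.341$ and
$$\int_\pi^{2\pi}e^{-a_0(t)}\frac{dt}{t^2}<0.061 .$$
\end{lemma}

\begin{proof}
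We integrate term by term the series
$$Q_0(t)=-\E\sin t(N-1)=\frac1e\Big(\frac{\sin t}{2}-\sum_{j\geq2}\frac{\sin jt}{(j+1)!}\Big).$$
With $s_0=\frac12+\frac1{12}-\frac1{72}+\frac1{480}-\frac1{3600}+\cdots=0.5712\ldots$ we find
\begin{align*}
M_2&=e^{-1}\big(1-\tfrac1{36}-\tfrac1{1800}-\cdots\big)=0.3574\ldots,\\
M_3&=e^{-1}\pi s_0=0.6602\ldots,\\
M_4&=e^{-1}\big(\pi^2s_0-2+\tfrac1{162}+\tfrac1{22500}+\cdots\big)=1.3407\ldots .
\end{align*}
By (\ref{f3}) with $w=0$,
$$\int_0^\infty Q_0\frac{dt}{t^2}=\frac1e\sum_{j\geq2}\frac{j\log j}{(j+1)!}>0.1575 .$$
By periodicity,
\begin{align*}
-\int_\pi^\infty Q_0\frac{dt}{t^2}&=\int_0^\pi Q_0(t)\sum_{j\geq1}\Big(\frac1{(2\pi j-t)^2}-\frac1{(2\pi j+t)^2}\Big)dt\\
&\geq M_3\sum_{j\geq1}\frac{4}{(2\pi j)^3}>0.0127 .
\end{align*}
The sum of these two estimates is the bound for $M_0$.

In the last integral put $t=2\pi-\tau$ and use $(1-s/2)^{-2}\leq1+s+2s^2$ for $s=\tau/\pi\in[0,1]$. We have $e^{\cos\tau}=I_0+2\sum_{j\geq1}I_j\cos j\tau$, where
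$$I_j=\sum_{l\geq0}\frac{2^{-2l-j}}{l!\,(l+j)!}=1.26606\ldots,\ 0.56515\ldots,\ 0.13574\ldots,\ 0.02216\ldots$$
for $j=0,1,2,3$. So the integral is at most
$$\frac1{4\pi^2e}\Big(\frac{13\pi}{6}I_0+\frac2\pi\sum_{j\geq1}\frac{5(-1)^j-1}{j^2}I_j\Big)=0.0609\ldots ,$$
as claimed.
\end{proof}

We can now treat the case in which $\xi$ is far from both $1$ and $-1$.

\begin{lemma}\label{far}
If $\E\xi_+\leq11/12$ and $\E\xi_-\leq11/12$, then $\E|Y_\xi|^p<\E|N-1|^p$.
\end{lemma}

\begin{proof}
Put $m=11/12$ and $\Delta(t)=G(a,b)-G(a_0,b_0)$.

For $0<t\leq\pi$ let $b_*=t^2\beta(mt)$. Lemma \ref{point} gives $a\geq a_0$, $|b|\leq b_*$ and $mb_0\leq b_*\leq b_0$. Since $\sin x/x$ decreases on $[0,\pi]$,
$$\Delta\geq e^{-a_0}(\cos b_*-\cos b_0)\geq Q_0\,\frac{b_0^2-b_*^2}{2b_0}\geq\frac{1+m}{2}\,Q_0\,(b_0-b_*)\geq0 .$$
By (\ref{ab}), $\beta'(x)\geq1/6-x^2/40$, and therefore
$$b_0-b_*\geq\frac{(1-m)t^3}{6}-\frac{(1-m^3)t^5}{120}\geq\frac{t^3}{72}-0.001915\,t^5 .$$
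Lemma \ref{numbers} now yields
\begin{equation}\label{loss}
\int_0^\pi\Delta\,\frac{dt}{t^5}\geq\frac{23}{24}\Big(\frac{M_0}{72}-0.001915\,M_2\Big)>0.0016 .
\end{equation}

For $\pi\leq t\leq2\pi$ we still have $a\geq a_0$, and so $-\Delta\leq e^{-a_0}(1+\cos b_0)$. This bound increases with $t$. At $t=3.5,\ 4,\ 4.5,\ 5,\ 2\pi$ it is at most $0.035,\ 0.2,\ 0.51,\ 0.96,\ 2$, respectively. For $t>2\pi$ we use $G(a,b)\geq-1$ and $G(a_0,b_0)\leq2+e^{-2}$, which give $-\Delta\leq3.14$. Integrating this step function we get
\begin{equation}\label{gain}
\int_\pi^\infty\max\{-\Delta,0\}\frac{dt}{t^5}\leq\frac{127+552+749+806+1917+2015}{4\cdot10^{6}}<0.00155 .
\end{equation}

The factor $(\pi/t)^\varepsilon$ is at least one for $t\leq\pi$ and at most one for $t\geq\pi$. Hence (\ref{loss}) and (\ref{gain}) imply that the integral in (\ref{diff}) is positive.
\end{proof}

In the remaining case we may change the sign of $\xi$ and assume
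\begin{equation}\label{close}
\E\xi_+>11/12 .
\end{equation}
For $0\leq s\leq1$ put $a_s=a_0+s(a-a_0)$ and $b_s=b_0+s(b-b_0)$. These are the functions associated with a mixture of $\delta_1$ and the law of $\xi$. Let $Y$ be a variable with characteristic function
\begin{equation}\label{phi}
\varphi(t)=\int_0^1e^{-a_s(t)-ib_s(t)}\,ds .
\end{equation}
Then $\E Y=0$, $\E Y^2=1$ and $\E|Y|^p<\infty$. From now on
$$Q(t)=-\E\sin tY=\int_0^1e^{-a_s}\sin b_s\,ds .$$

\begin{lemma}\label{skew}
Assume (\ref{close}). If $K$ is bounded, nonnegative and nonincreasing on $[0,\infty)$, then
$$\int_0^\infty Q(t)K(t)\frac{dt}{t^2}\geq0.078\,K(\pi)-0.72\int_{2\pi}^\infty K(t)\frac{dt}{t^2}.$$
\end{lemma}

\begin{proof}
The numbers $x=1-\E|\xi|$ and $y=\E\xi_-$ are nonnegative, $x+y<1/12$ and $\E(|\xi|-1)^2\leq2x$. By (\ref{ab}) we have $|\alpha''|\leq1/12$ and $|\beta''|\leq1/12$, and also $|\alpha'(t)|\leq t/12$ and $\beta(t)\leq t/6$ for $t\geq0$.

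Let $0<t\leq\pi$, so that $t\beta'(t)\leq\beta(t)$. We write
$$a=t^2\E\alpha(t|\xi|),\qquad b=t^2\E\beta(t|\xi|)-2t^2\E\beta(t\xi_-)$$
and use Taylor's formula at $|\xi|=1$. Together with lemma \ref{point} this gives
$$0\leq a-a_0\leq\frac{xt^4}{6},\qquad0\leq b_0-b\leq x\Big(b_0+\frac{t^4}{12}\Big)+\frac{yt^3}{3}.$$
Since $6b_0/t^3\geq1-t^2/20\geq(1+t^2/10)^{-1}$, it follows that
$$\frac{b_0-b}{b_0}\leq x\Big(1+\frac t2+\frac{t^3}{20}\Big)+y\Big(2+\frac{t^2}{5}\Big)<1 .$$
Thus $0\leq b_s\leq b_0\leq\pi$, and so $Q(t)\geq0$ and $\sin b_s\geq(b_s/b_0)\sin b_0$. Consequently
$$e^{-a_s}\sin b_s\geq Q_0\Big(1-s(a-a_0)-s\,\frac{b_0-b}{b_0}\Big).$$
We integrate in $s$ and $t$ and use $t/2\leq(1+t^2)/4$:
$$\int_0^\pi Q\frac{dt}{t^2}\geq M_0-\frac x2\Big(\frac{5M_0}{4}+\frac{M_2}{4}+\frac{M_3}{20}+\frac{M_4}{6}\Big)-y\Big(M_0+\frac{M_2}{10}\Big).$$
The right hand side increases with $M_0$. By lemma \ref{numbers} it is at least $0.170-0.28(x+y)>0.1466$. So $[0,\pi]$ contributes at least $0.1466\,K(\pi)$ to the integral in the statement.

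On $[\pi,2\pi]$ we have $|Q|\leq e^{-a_0}$, and this interval contributes at least $-0.061\,K(\pi)$.

For $t\geq2\pi$ we use $a\geq0$, which gives $|Q|\leq\int_0^1e^{-(1-s)a_0}ds$. This is a convex function of $a_0\in[0,2]$, equal to $1$ at $0$ and less than $0.44$ at $2$. Hence $|Q(t)|\leq0.72+0.28\cos t$. By the second mean value theorem,
$$0.28\int_{2\pi}^\infty K(t)\cos t\,\frac{dt}{t^2}\leq\frac{0.28\,K(2\pi)}{4\pi^2}\leq0.0071\,K(\pi).$$
The lemma follows because $0.1466-0.061-0.0071>0.078$.
\end{proof}

Let $\sigma$ be a random variable with density $6s(1-s)$ on $[0,1]$. For $w,u\geq0$ and $\delta>0$ define
\begin{align*}
\ell(w)&=\int_0^\infty Q(t)k(wt)\frac{dt}{t^2},\\
U(u,\delta)&=\int_1^u\Big(\frac{u^r}{v^r}-1\Big)\E\,\ell\big(\sqrt{\sigma^2v^2+\delta^2}\big)\,dv,\\
V(u,\delta)&=\int_0^\infty Q(t)h(ut)k(\delta t)\frac{dt}{t^2}.
\end{align*}
Note that $U$ is an integral over the interval between $u$ and $1$ with the nonnegative weight $|1-u^r/v^r|$.

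\begin{lemma}\label{UV}
If (\ref{close}) holds, then $U(u,\delta)\geq0$ and $U(u,\delta)+4uV(u,\delta)\geq0$.
\end{lemma}

\begin{proof}
Since $k(wt)/t^2$ is the derivative of $-e^{-wt}/t$, lemma \ref{skew} gives
\begin{equation}\label{ell}
\ell(w)\geq0.078\,k(\pi w)-0.115\,e^{-2\pi w}.
\end{equation}

Suppose first that $\pi\delta\geq1/4$. The right hand side of (\ref{ell}) is positive for $\pi w\geq1/4$, and so $U\geq0$. Since $h$ decreases, lemma \ref{skew} also gives
$$V\geq h(\pi u)\big(0.078\,k(\pi\delta)-0.115\,e^{-2\pi\delta}\big)\geq0 .$$

Suppose now that $\pi\delta<1/4$. The derivative of $k(x)$ with respect to $x^2$ is $-e^{-x}/2$, so that $k(\sqrt{x^2+\pi^2\delta^2})\geq\frac{31}{32}k(x)$. By (\ref{ell}),
$$\E\,\ell\big(\sqrt{\sigma^2v^2+\delta^2}\big)\geq J(v):=\E\,\kappa(\pi\sigma v),\qquad\kappa(x):=0.075\,k(x)-0.115\,e^{-2x}.$$
We need three properties of $J$.

First, $J\leq0.04$. Indeed $1+x\leq2e^{(x-1)/2}$, and with $z=e^{-x/2}$ we get $\kappa(x)\leq0.091z-0.115z^4<0.04$.

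Second, $J(v)>0$ for $v\geq1/4$. We have $k(x)\geq1-x^2/2$, $e^{-2x}\leq1-2x+2x^2$, $\E\sigma=1/2$ and $\E\sigma^2=3/10$. These give
$$J(1/4)\geq0.075\cdot0.907-0.115\cdot0.585>0 .$$
The function $v^3J(v)=6\int_0^vw(v-w)\kappa(\pi w)\,dw$ vanishes at zero together with its derivative. Its second derivative $6v\kappa(\pi v)$ changes sign once, from negative to positive. So once $v^3J(v)$ is positive it stays positive.

Third, $\int_0^1J(v)\,dv=3\int_0^1(1-w)^2\kappa(\pi w)\,dw>0.019$, because
\begin{align*}
3\int_0^1(1-w)^2k(\pi w)\,dw&=\frac6\pi-\frac{18}{\pi^2}+\frac{24}{\pi^3}-\Big(\frac6{\pi^2}+\frac{24}{\pi^3}\Big)e^{-\pi}>0.8,\\
3\int_0^1(1-w)^2e^{-2\pi w}\,dw&<\frac3{2\pi}-\frac6{(2\pi)^2}+\frac6{(2\pi)^3}<0.35 .
\end{align*}

The second property gives $U\geq0$ for $u\geq1/4$. For $u<1/4$ the other two give
\begin{equation}\label{U}
U\geq\int_0^1J\,dv-0.04\int_0^1\min\Big\{1,\frac{u^2}{v^2}\Big\}dv\geq0.019-0.04(2u-u^2)>0 .
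\end{equation}

To estimate $V$, let $u>0$ and put $K(t)=h(ut)k(\delta t)$, $u_1=\min\{u,1/4\}$ and $T=2.75/u_1>2\pi$. The function $x^2h(x)=6(1-\sin x/x)$ is at most $7.32$, and its value at $\pi u$ is not smaller than its value at $\pi u_1$. Also $h(\pi u_1)\geq0.969$. Hence
$$\frac{t^2h(ut)}{h(\pi u)}\leq\frac{7.32}{0.969\,u_1^2}\leq T^2,$$
and so $K(t)\leq K(\pi)\min\{1,T^2/t^2\}$ for $t\geq\pi$. By lemma \ref{skew},
$$V\geq K(\pi)\Big(0.078-0.72\Big(\frac1{2\pi}-\frac2{3T}\Big)\Big)\geq K(\pi)\,(0.174\,u_1-0.0366).$$
If the last bracket is nonnegative we are done. Otherwise $u<1/4$, and (\ref{U}) together with $K(\pi)\leq1$ gives
$$U+4uV\geq0.019-0.2264\,u+0.736\,u^2 .$$
This polynomial has a negative discriminant, and hence it is positive.
\end{proof}

\begin{theorem}\label{near}
If (\ref{standing}) and (\ref{close}) hold, then $\E|Y_\xi|^p\leq\E|N-1|^p$.
\end{theorem}

\begin{proof}
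With $Y$ as in (\ref{phi}), the function $F(x)=\E|Y+x|^p$ is convex and of class $C^4$. Put
$$g(u)=\frac{F(u)-F(0)-uF'(0)}{u^2}=\int_0^1(1-s)F''(su)\,ds\geq0 .$$
From (\ref{f2}), $\E Y=0$ and $\E Y^2=1$ we get
\begin{equation}\label{g}
g(u)=c_p\int_0^\infty\Big(\frac{t^4(6+u^2)}{24}-\frac{t^2}{2}+t^2\,{\rm Re}\big[\varphi(t)(\alpha+i\beta)(tu)\big]\Big)\frac{dt}{t^{p+1}} .
\end{equation}
The integrand is nonnegative, because the integrand in (\ref{f2}) is convex in $x$. So we may take $u=\xi$ and pass the expectation under the integral. By (\ref{phi}),
$$\varphi\cdot\big((a+ib)-(a_0+ib_0)\big)=e^{-a_0-ib_0}-e^{-a-ib}.$$
Comparing with (\ref{f2}) for $Y_\xi$ and for $N-1$, we conclude that
\begin{equation}\label{path}
\E|Y_\xi|^p-\E|N-1|^p=\E g(\xi)-g(1).
\end{equation}
We are going to show that
\begin{equation}\label{tangent}
d(u):=g(1)+\frac{g'(1)}{r}\big(|u|^r-1\big)-g(u)\geq0\qquad\mbox{for all real }u .
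\end{equation}
This suffices. Indeed, since $g\geq0$, letting $u\to\infty$ in (\ref{tangent}) gives $g'(1)\geq0$. Then $\E g(\xi)\leq g(1)$ by (\ref{standing}), and (\ref{path}) yields the theorem.

We begin with $u\geq0$. Put $D=p(p-1)(p-2)(p-3)$ and $\psi(w)=\E\big[Y|Y+w|^\varepsilon\big]$. Direct differentiation gives $wF''''(w)-(r-1)F'''(w)=-D\psi(w)$. Hence, for $v>0$,
$$\big(v^{1-r}g'(v)\big)'=-\frac D6\,v^{-r}\,\E\psi(\sigma v).$$
Integrating twice, we obtain
\begin{equation}\label{d}
d(u)=\frac D{6r}\int_1^u\Big(\frac{u^r}{v^r}-1\Big)\E\psi(\sigma v)\,dv,\qquad u\geq0 .
\end{equation}
For $w\geq0$ the difference $(y+w)^2-(y^2+w^2)$ has the sign of $y$. Therefore
\begin{equation}\label{trick}
y\,|y+w|^\varepsilon\geq y\,(y^2+w^2)^{\varepsilon/2}\qquad\mbox{for all real }y .
\end{equation}
Since $0<\varepsilon<2$, scaling shows that a positive multiple $\mu$ of the measure $\delta^{\varepsilon-1}d\delta$ satisfies
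\begin{equation}\label{mu}
|x|^\varepsilon=\int_0^\infty\log\sqrt{1+x^2/\delta^2}\,d\mu(\delta).
\end{equation}
From (\ref{trick}), (\ref{mu}), (\ref{f3}) and $\E Y=0$ we get
$$\psi(w)\geq\int_0^\infty\ell\big(\sqrt{w^2+\delta^2}\big)\,d\mu(\delta),\qquad w\geq0 .$$
Fubini's theorem applies here and in the next line, because $\E\big[|Y|(Y^2+w^2)^{\varepsilon/2}\big]$ is locally bounded in $w$. By (\ref{d}) and lemma \ref{UV},
\begin{equation}\label{plus}
d(u)\geq\frac D{6r}\int_0^\infty U(u,\delta)\,d\mu(\delta)\geq0,\qquad u\geq0 .
\end{equation}

We turn to negative arguments. Since $\beta(x)=xh(x)/6$, formula (\ref{g}) gives, for $u>0$,
\begin{equation}\label{odd}
d(-u)-d(u)=g(u)-g(-u)=\frac{c_p\,u}{3}\int_0^\infty Q(t)h(ut)\frac{dt}{t^{2+\varepsilon}} .
\end{equation}
The integral converges absolutely because $Q$ is bounded and $Q(t)=O(t^3)$ at zero. By scaling, $\int_0^\infty k(\delta t)\,d\mu(\delta)=c't^{-\varepsilon}$ for some $c'>0$. By (\ref{f4}) and (\ref{mu}),
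$$y|y|^\varepsilon=c'\int_0^\infty(ty-\sin ty)\frac{dt}{t^{2+\varepsilon}} .$$
Comparison with the third derivative of (\ref{f2}) shows that $c_p=Dc'/(r-1)$. So (\ref{plus}) and (\ref{odd}) give
$$d(-u)\geq\frac D{6r}\int_0^\infty\Big(U(u,\delta)+\frac{2r}{r-1}\,u\,V(u,\delta)\Big)d\mu(\delta).$$
Since $0<2r/(r-1)<4$, the integrand is a convex combination of $U$ and $U+4uV$. It is nonnegative by lemma \ref{UV}, and (\ref{tangent}) follows.
\end{proof}

\noindent{\bf Proof of theorem \ref{main}.} For $3\leq p<4$ we rescale so that $B=1$, and (\ref{gauss}) follows from lemmas \ref{poisson} and \ref{low}. For $p=4$ we expand the fourth power and get $\E S^4\leq A+3B^2$.

For $4<p<6$ we rescale so that $\max\{A,B^{p/2}\}=1$. Lemma \ref{poisson} gives a variable $\xi$ that satisfies (\ref{standing}) and $\E|S|^p\leq\E|Y_\xi|^p$. Either lemma \ref{far} applies to $\xi$, or theorem \ref{near} applies to one of $\xi$ and $-\xi$. In both cases $\E|S|^p\leq\E|N-1|^p$.

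The first two examples of the next section show that these bounds cannot be improved. \qed

\section{Examples}

We first take $3\leq p\leq4$ and fix $A,B>0$. For large $c$, let $X_0$ take each of the values $c$ and $-c$ with probability $A/(2c^p)$, and the value zero otherwise. Let $X_1,\dots,X_n$ be centered normal variables with variance $B/n$, all these variables being independent. As $c$ and $n$ tend to infinity, $\sum\E|X_i|^p\to A$ and $\sum\E X_i^2\to B$. Conditioning on $X_0$ and using Jensen's inequality, we get
$$\E\Big|\sum_{i=0}^nX_i\Big|^p\geq A+\Big(1-\frac A{c^p}\Big)B^{p/2}\,\E|Z|^p .$$
So (\ref{gauss}) is sharp, and
$$R_p=1+\frac{2^{p/2}}{\sqrt\pi}\,\Gamma\Big(\frac{p+1}2\Big).$$
For instance, $R_{7/2}\approx3.150$.

Next we take $4<p<6$. Let $X_i+1/n$, $1\leq i\leq n$, be independent Bernoulli variables with parameter $1/n$. Since $|X_i|\leq1$, we have $A\leq B\leq1$. The sum $S$ converges in law to $N-1$, and Fatou's lemma gives $R_p\geq\E|N-1|^p$. Therefore
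$$R_p=\frac1e\Big(1+\sum_{j\geq1}\frac{j^p}{(j+1)!}\Big).$$
For instance, $R_{9/2}\approx6.677$. Both formulas give the value $4$ at $p=4$.

The variables in the first example are symmetric, so for $3\leq p\leq4$ the assumption of symmetry does not improve the constant. For $p>4$ the best constant for symmetric variables is $\E|Y_\xi|^p$, where $\xi=\pm1$ with equal probabilities (see \cite{utev}, \cite{fhjsz} and \cite{is1}). For this $\xi$ we have $a=a_0$ and $b=0$. By (\ref{diff}), for $4<p<6$ the constant $R_p$ exceeds the symmetric one by
$$c_p\int_0^\infty e^{\cos t-1}\big(1-\cos(t-\sin t)\big)\frac{dt}{t^{p+1}}>0 .$$

Finally, let $X_i$ be independent centered random vectors in $\mathbb{R}^d$ and let $3\leq p\leq4$. Denote by $W$ a centered Gaussian vector with the same covariance as $\sum X_i$. We apply (\ref{gauss}) to $\langle X_i,\theta\rangle$ and average over $\theta$ in the unit sphere. For the euclidean norm this gives
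$$\E\Big\|\sum X_i\Big\|^p\leq\sum\E\|X_i\|^p+\E\|W\|^p\leq\sum\E\|X_i\|^p+\E|Z|^p\Big(\sum\E\|X_i\|^2\Big)^{p/2}.$$
The last step is the triangle inequality in $L^{p/2}$ for the squares of the coordinates of $W$. By the first example, the resulting bound is sharp in every dimension.

\begin{thebibliography}{99}

\bibitem{bahr} B. von Bahr, \emph{On the convergence of moments in the central limit theorem}, Ann. Math. Statist. 36 (1965), 808--818.

\bibitem{fhjsz} T. Figiel, P. Hitczenko, W. B. Johnson, G. Schechtman and J. Zinn, \emph{Extremal properties of Rademacher functions with applications to the Khintchine and Rosenthal inequalities}, Trans. Amer. Math. Soc. 349 (1997), 997--1027.

\bibitem{haagerup} U. Haagerup, \emph{The best constants in the Khintchine inequality}, Studia Math. 70 (1981), 231--283.

\bibitem{is1} R. Ibragimov and Sh. Sharakhmetov, \emph{On an exact constant for the Rosenthal inequality}, Theory Probab. Appl. 42 (1998), 294--302.

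\bibitem{is2} R. Ibragimov and Sh. Sharakhmetov, \emph{The exact constant in the Rosenthal inequality for random variables with mean zero}, Theory Probab. Appl. 46 (2002), 127--132.

\bibitem{jsz} W. B. Johnson, G. Schechtman and J. Zinn, \emph{Best constants in moment inequalities for linear combinations of independent and exchangeable random variables}, Ann. Probab. 13 (1985), 234--253.

\bibitem{lopes} O. Lopes, \emph{Uniqueness and radial symmetry of minimizers for a nonlocal variational problem}, Commun. Pure Appl. Anal. 18 (2019), 2265--2282; arXiv:1706.04070.

\bibitem{mattner} L. Mattner, \emph{Strict definiteness of integrals via complete monotonicity of derivatives}, Trans. Amer. Math. Soc. 349 (1997), 3321--3342.

\bibitem{pinelis} I. Pinelis, \emph{Exact Rosenthal-type bounds}, Ann. Probab. 43 (2015), 2511--2544.

\bibitem{pu} I. F. Pinelis and S. A. Utev, \emph{Estimates of the moments of sums of independent random variables}, Theory Probab. Appl. 29 (1985), 574--577.

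\bibitem{rosenthal} H. P. Rosenthal, \emph{On the subspaces of $L^p$ $(p>2)$ spanned by sequences of independent random variables}, Israel J. Math. 8 (1970), 273--303.

\bibitem{utev} S. A. Utev, \emph{Extremal problems in moment inequalities} (Russian), in: Limit Theorems of Probability Theory, Trudy Inst. Mat. 5, Nauka, Novosibirsk, 1985, 56--75.

\end{thebibliography}

\end{document}
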